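\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\Mes}{\mathcal{M}}
\newcommand{\Root}{\mathcal{R}}

\title{Geodesics of the Wasserstein--Fisher--Rao Metric\\ via Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the three main theorems of Chizat, Schmitzer, Peyr\'e and Vialard on the metric that interpolates between optimal transport and Fisher--Rao. We first obtain strong duality and the existence of geodesics from one Lagrange multiplier and the Riesz representation theorem. We then observe that Bessel's inequality produces Lipschitz maps from measures to Euclidean space. The simplest such map identifies the limit of geodesics at large scale. A second one determines the geodesics between two Diracs, at any distance, and between separated mixtures of Diracs, and also yields their uniqueness. No optimality certificate, static formulation or superposition principle is needed.
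\end{abstract}

\section{Introduction}

The Wasserstein--Fisher--Rao, or Hellinger--Kantorovich, metric compares non-negative measures whose masses may differ. It was introduced independently in \cite{CSPV}, \cite{KMV} and \cite{LMS16,LMS18}. We begin with an informal account of the results of \cite{CSPV} and of the arguments proposed here. Precise statements start in Section~\ref{sec:existence}.

\subsection{Dynamic Transport with a Source}

In the spirit of Benamou and Brenier \cite{BB}, one joins two measures $\rho_0$ and $\rho_1$ by a solution of
\[
\partial_t\rho+\nabla\cdot(\rho v)=g\rho
\]
and minimizes the action
\[
\frac12\int_0^1\!\int_\Om\big(|v|^2+\delta^2g^2\big)\dd\rho_t\dd t .
\]
Here $v$ is a velocity, $g$ is a growth rate and $\delta>0$ is a length. The minimal value is $\WF_\delta^2(\rho_0,\rho_1)$. Chizat, Schmitzer, Peyr\'e and Vialard announce three theoretical results on this problem.
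\begin{enumerate}
\item Minimizers exist, and there is a dual formula over subsolutions of a Hamilton--Jacobi equation \cite[Section 2.2]{CSPV}.
\item Minimizers approach those of a generalized transport problem as $\delta\to\infty$, and those of the Fisher--Rao problem as $\delta\to0$ \cite[Section 3.3]{CSPV}.
\item The geodesic between two Diracs is a travelling Dirac below the distance $\pi\delta$, involves no transport above it, and is not unique at that distance. Pairs of Diracs that are far from one another do not interact \cite[Sections 4.2 and 4.3]{CSPV}.
\end{enumerate}
None of the three is singled out there as the main one, so we prove them all, as Theorems~\ref{th:existence}, \ref{th:limit} and~\ref{th:diracs}.

\subsection{Presentation of the Proofs and Contributions}

For the first result, we regard $\rho$ as the multiplier of the scalar Hamilton--Jacobi constraint. Once $\rho$ is known, the dual problem is quadratic, and $(v,g)$ is a Riesz representative in $L^2(\rho)$. No conjugate of an integral functional has to be computed.

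For the other two, the starting point is the identity
\[
\frac{\mathrm d}{\mathrm dt}\int_\Om f\dd\rho_t=\big\langle (v/\delta,\,g),\ (\delta\nabla f,\,f)\big\rangle_{L^2(\rho_t)} .
\]
If $f=\cos^2(|\cdot-x|/2\delta)$, then $(\delta\nabla f,f)$ and $(-\delta\nabla f,1-f)$ are orthogonal at every point, with squared lengths $f$ and $1-f$. Bessel's inequality then says that the planar curve
\[
t\mapsto\Big(\sqrt{\textstyle\int f\dd\rho_t},\ \sqrt{\textstyle\int(1-f)\dd\rho_t}\Big)
\]
has kinetic energy controlled by the action. When $x$ is the position of the initial Dirac, the resulting lower bound is the exact distance, and it forces this curve to be a straight segment along every geodesic. Doing the same from the final Dirac determines the geodesic.

This replaces the longest part of \cite{CSPV}, which solves the Euler--Lagrange system, fits a three-parameter certificate, reaches the critical distance by a limit and glues certificates together. Here all distances, dimensions, mixtures and vanishing masses are covered by one computation. The hypotheses are also weaker: pairs need only be $2\pi\delta$ apart, and uniqueness holds when some masses vanish, a case left open in \cite[Section 4.3]{CSPV}.

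\subsection{Previous Works and Connections}

\paragraph{Existence and duality.}
The proof in \cite{CSPV}, extended in \cite{CPSV}, combines Fenchel--Rockafellar duality with Rockafellar's theorem on integral functionals \cite{Roc}. Other routes use compactness \cite{KMV}, static formulations \cite{LMS18} or a superposition principle \cite{WR}. The two ingredients of our proof are classical. The separation step is the usual proof of the multiplier rule under Slater's condition \cite[Chapter 8]{Lue}, and velocities are obtained by duality in $L^2(\rho)$ in \cite[Theorem 8.3.1]{AGS}.

\paragraph{Limit models.}
Convergence of the distances is proved in \cite[Section 7.7]{LMS18}, and a static $\Gamma$-limit in \cite{CPSV}. For the convergence of geodesics we keep the comparison argument of \cite{CSPV}. The simplification lies in identifying the limit constraint by the Cauchy--Schwarz inequality instead of a subdifferential computation. A similar estimate bounds the mass in \cite[Section 2.1]{KMV}.

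\paragraph{Atomic measures.}
The description of a travelling Dirac in polar coordinates appears in \cite{CSPV,LMS16}. The certificate of \cite{CSPV} is a combination of a squared cosine and a squared sine with time-dependent coefficients, which suggested our test functions. Liero, Mielke and Savar\'e describe the geodesics between two Diracs, and the dilation of a measure onto a Dirac, in \cite[Section 5]{LMS16}. Their treatment, like any that starts from the static formulas of \cite{LMS18,CPSV}, rests on the equivalence between the dynamic and static problems. That theory gives much more than we prove, but the equivalence is a substantial theorem.

Our uniqueness argument uses a weighted sum of truncated squared cosines which is at most $1$, and locates the mass where it equals $1$. This device comes from the study of barycenters of Diracs \cite{FMS,BMS}. Laschos \cite[Lemma 3.10]{Las} also uses truncated cosines to prove uniqueness between measures with distant supports. These works rely on the static theory. Our contribution is Lemma~\ref{lem:bessel}, which extracts the required information directly from the continuity equation. We do not know of an earlier occurrence of it.

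\subsection{Notations and Preliminaries}

The domain $\Om\subset\R^d$ is the closure of a bounded open convex set, and $X=[0,1]\times\Om$. Measures are taken on these compact sets, as required by the identification of measures with the dual of continuous functions made in \cite{CSPV}. We write $\Mes$ for finite signed measures, $\Mes_+$ for non-negative ones, and $\delta_x$ for the unit Dirac at $x$. The data are $\rho_0,\rho_1\in\Mes_+(\Om)$, with masses $m_0,m_1$. The notation $\rho=\rho_t\otimes\mathrm dt$ denotes disintegration in time.

Only textbook analysis is used: the Riesz representation theorems, disintegration, weak compactness of bounded sets, and the Hahn--Banach theorem. The last is used in the following form. If $\mathcal C$ is a non-empty open convex subset of a normed space and $p\notin\mathcal C$, then some continuous linear form $\ell$ satisfies $\ell<\ell(p)$ on $\mathcal C$.

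\section{Duality and Existence of Geodesics}
\label{sec:existence}

After recalling the variational problem, we construct a minimizer from its dual. We then establish the lower bound on which the rest of the paper depends.

\subsection{Definition of the Distance}

\begin{definition}[Continuity equation]
The set $\CE$ consists of the triplets $\mu=(\rho,\omega,\zeta)\in\Mes_+(X)\times\Mes(X)^d\times\Mes(X)$ such that, for all $\varphi\in C^1(X)$,
\begin{equation}\label{eq:CE}
\int_X\partial_t\varphi\dd\rho+\int_X\nabla\varphi\cdot\mathrm d\omega+\int_X\varphi\dd\zeta
=L(\varphi):=\int_\Om\varphi(1,\cdot)\dd\rho_1-\int_\Om\varphi(0,\cdot)\dd\rho_0 .
\end{equation}
\end{definition}

\begin{definition}[Action and geodesics]
Set
\[
D_{BB}(\mu)=\frac12\int_X|v|^2\dd\rho\ \text{ if }\omega=v\rho,
\qquad
D_{FR}(\mu)=\frac12\int_Xg^2\dd\rho\ \text{ if }\zeta=g\rho,
\]
each being $+\infty$ when the density does not exist. Let
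\[
D_\delta=D_{BB}+\delta^2D_{FR},\qquad \WF_\delta^2(\rho_0,\rho_1)=\inf_{\CE}D_\delta .
\]
A \emph{geodesic} is the first component $\rho$ of a minimizer.
\end{definition}

These are the functionals of \cite{CSPV}, written in terms of densities. The next lemma serves twice.

\begin{lemma}[Riesz representation]\label{lem:riesz}
Let $\Lambda$ be a linear form on a real vector space, $A$ a linear map from that space to a Hilbert space, and $S\in[0,\infty)$. If $\Lambda(\varphi)\le S+\frac12\|A\varphi\|^2$ for all $\varphi$, then $\Lambda=\langle w,A\,\cdot\rangle$ for some $w$ with $\frac12\|w\|^2\le S$.
\end{lemma}

\begin{proof}
Applying the hypothesis to all multiples of $\varphi$ gives $\Lambda(\varphi)^2\le2S\|A\varphi\|^2$. Hence $A\varphi\mapsto\Lambda(\varphi)$ is a well-defined linear form of norm at most $\sqrt{2S}$. Represent it in the closure of the range of $A$.
\end{proof}

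A first consequence is the formula
\[
D_{BB}(\mu)=\sup_{b\in C(X)^d}\ \int_Xb\cdot\mathrm d\omega-\frac12\int_X|b|^2\dd\rho ,
\]
where $\ge$ is Young's inequality and $\le$ is Lemma~\ref{lem:riesz} in $L^2(\rho)^d$. The same holds for $D_{FR}$. Both functionals are therefore weak* lower semicontinuous and subadditive.

We call \emph{fading path} the element of $\CE$ given by
\begin{equation}\label{eq:fading}
\rho_t=(1-t)^2\rho_0+t^2\rho_1,\qquad\omega=0,\qquad\zeta=\partial_t\rho .
\end{equation}
It is a sum of two triplets with growth rates $-2/(1-t)$ and $2/t$. Thus $D_{FR}\le2(m_0+m_1)$ on this path, and $\WF_\delta$ is finite.

\subsection{Existence of Geodesics}

For $\varphi\in C^1(X)$, put $H(\varphi)=\partial_t\varphi+\frac12\big(|\nabla\varphi|^2+\varphi^2/\delta^2\big)$.

\begin{theorem}[Duality and existence]\label{th:existence}
For all $\rho_0,\rho_1\in\Mes_+(\Om)$, the infimum defining $\WF_\delta$ is attained, and
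\[
\WF_\delta^2(\rho_0,\rho_1)=\sup\big\{L(\varphi):\varphi\in C^1(X),\ H(\varphi)\le0\big\}.
\]
\end{theorem}

\begin{proof}
Denote the supremum by $S$. If $\mu\in\CE$ has finite action, \eqref{eq:CE} and Young's inequality give $L(\varphi)\le\int H(\varphi)\dd\rho+D_\delta(\mu)$. Hence $0\le S\le\WF_\delta^2<\infty$, and it suffices to find $\mu\in\CE$ with $D_\delta(\mu)\le S$.

\paragraph{i. The measure.}
Since $H$ is convex and $X$ is compact, the set
\[
\mathcal C=\big\{(u,s)\in C(X)\times\R:\ H(\varphi)<u\text{ and }s<L(\varphi)\text{ for some }\varphi\in C^1(X)\big\}
\]
is convex and open. It does not contain $(0,S)$, so there are $\rho\in\Mes(X)$ and $\lambda\in\R$ with
\[
\lambda s-\int_Xu\dd\rho<\lambda S\qquad\text{for all }(u,s)\in\mathcal C .
\]
The function $\varphi=\delta^2/(1+t)$ satisfies $H(\varphi)<0$. Thus $(0,s)\in\mathcal C$ for very negative $s$, which gives $\lambda>0$, and we normalize $\lambda=1$. Increasing $u$ does not leave $\mathcal C$, so $\rho\ge0$. Taking $(u,s)=(H(\varphi)+\varepsilon,L(\varphi)-\varepsilon)$ with $\varepsilon\to0$, we get for every $\varphi\in C^1(X)$
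\[
L(\varphi)-\int_X\partial_t\varphi\dd\rho\le S+\frac12\big\|(\nabla\varphi,\varphi/\delta)\big\|^2_{L^2(\rho)} .
\]

\paragraph{ii. The velocity and the growth rate.}
Lemma~\ref{lem:riesz} provides a vector of $L^2(\rho)^{d+1}$, which we write $(v,\delta g)$, such that
\[
L(\varphi)-\int_X\partial_t\varphi\dd\rho=\int_X(v\cdot\nabla\varphi+g\varphi)\dd\rho,
\qquad
\frac12\int_X\big(|v|^2+\delta^2g^2\big)\dd\rho\le S .
\]
This says that $\mu=(\rho,v\rho,g\rho)$ belongs to $\CE$ and that $D_\delta(\mu)\le S$.
\end{proof}

\begin{remark}
The metric axioms follow in the usual way \cite{KMV}. Symmetry comes from reversing time. A constant path has zero action, and a path of zero action has $\omega=\zeta=0$, whence $\rho_0=\rho_1$ by \eqref{eq:CE}. Running two paths on $[0,\tau]$ and $[\tau,1]$ gives
$\WF_\delta^2(\rho_0,\rho_2)\le\WF_\delta^2(\rho_0,\rho_1)/\tau+\WF_\delta^2(\rho_1,\rho_2)/(1-\tau)$,
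and minimizing over $\tau$ gives the triangle inequality.
\end{remark}

\subsection{Bessel's Inequality along a Path}

Let $(\rho,v\rho,g\rho)\in\CE$ with $v,g$ integrable for $\rho$, and let $f\in C^1(\Om)$. For $\eta\in C([0,1])$, test \eqref{eq:CE} with $f(x)\int_t^1\eta$. Fubini's theorem gives
\[
\int_X\eta(t)f(x)\dd\rho=\int_0^1\eta(s)u(s)\dd s,
\qquad
u(s):=\int_\Om f\dd\rho_0+\int_{[0,s]\times\Om}(v\cdot\nabla f+gf)\dd\rho .
\]
The case $f=1$ shows that $\rho=\rho_t\otimes\mathrm dt$. Consequently $u$ is absolutely continuous and, for almost every $t$,
\begin{equation}\label{eq:moment}
u(t)=\int_\Om f\dd\rho_t,\qquad u'(t)=\int_\Om(v\cdot\nabla f+gf)\dd\rho_t .
\end{equation}
The first identity also holds at $t=0$ and, by \eqref{eq:CE} with $\varphi=f$, at $t=1$.

\begin{definition}[Orthogonal family]
Functions $f_0,\dots,f_N\in C^1(\Om)$ form an \emph{orthogonal family} if, at every point, the vectors $E_i=(\delta\nabla f_i,f_i)\in\R^{d+1}$ are pairwise orthogonal and $|E_i|^2=f_i$. For $\nu\in\Mes_+(\Om)$ we then set
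\[
\Root(\nu)=\Big(\sqrt{\textstyle\int_\Om f_i\dd\nu}\Big)_{0\le i\le N}\in\R^{N+1}.
\]
\end{definition}

\begin{lemma}[Euclidean lower bound]\label{lem:bessel}
For every orthogonal family and every $\mu\in\CE$,
\[
D_\delta(\mu)\ge2\delta^2\,|\Root(\rho_1)-\Root(\rho_0)|^2 .
\]
In case of equality, $\Root(\rho_t)=(1-t)\Root(\rho_0)+t\Root(\rho_1)$ for almost every $t$.
\end{lemma}

\begin{proof}
Assume that the action is finite, and let $u_i$ be the function \eqref{eq:moment} associated with $f_i$. In $L^2(\rho_t)^{d+1}$ the vectors $E_i$ are orthogonal, with
\[
\|E_i\|^2=u_i(t),\qquad\langle(v/\delta,g),E_i\rangle=u_i'(t).
\]
By Bessel's inequality, for $\varepsilon>0$ and almost every $t$,
\[
4\sum_i\Big(\frac{\mathrm d}{\mathrm dt}\sqrt{u_i+\varepsilon}\Big)^2
=\sum_i\frac{(u_i')^2}{u_i+\varepsilon}
\le\int_\Om\Big(\frac{|v|^2}{\delta^2}+g^2\Big)\dd\rho_t .
\]
Integrate in time and let $\varepsilon\to0$. By weak lower semicontinuity, the curve $R=(\sqrt{u_i})_i$ belongs to $H^1(0,1)$ and $2\delta^2\int_0^1|R'|^2\le D_\delta(\mu)$. Finally $\int_0^1|R'|^2\ge|R(1)-R(0)|^2$, with equality only for affine $R$.
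\end{proof}

\section{Limit Models}

This section lets $\delta$ vary. All that is needed is the case $f=1$ of the preceding computation, in which the velocity plays no role.

\subsection{The Two Limit Problems}

Put
\[
r(t)=(1-t)\sqrt{m_0}+t\sqrt{m_1},\qquad\bar g=2r'/r,\qquad F_*=2(\sqrt{m_1}-\sqrt{m_0})^2,
\]
with $\bar g=0$ if $m_0=m_1$. For $m_0\ne m_1$ this is the growth rate $2/(t-t_0)$ of \cite{CSPV}, where $t_0=\sqrt{m_0}/(\sqrt{m_0}-\sqrt{m_1})$.

\begin{definition}[Limit problems]
The \emph{generalized Benamou--Brenier problem} is to minimize $D_{BB}$ on $\mathcal A_\infty=\{\mu\in\CE:\zeta=\bar g\rho\}$. The \emph{Fisher--Rao problem} is to minimize $D_{FR}$ on $\mathcal A_0=\{\mu\in\CE:\omega=0\}$.
\end{definition}

Both have finite value. The fading path lies in $\mathcal A_0$, and also in $\mathcal A_\infty$ if $m_0m_1=0$. If $m_0m_1>0$, let $\sigma=\rho_0\otimes\rho_1/(m_0m_1)$ and $T_t(x,y)=(1-t)x+ty$. Then
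\[
\rho_t=r(t)^2\,(T_t)_\#\sigma,\qquad\omega_t=r(t)^2\,(T_t)_\#\big((y-x)\sigma\big),\qquad\zeta=\bar g\rho
\]
defines an element of $\mathcal A_\infty$ with $|\omega|\le\operatorname{diam}(\Om)\,\rho$.

\begin{lemma}[Total mass]\label{lem:mass}
Let $\mu\in\CE$ with $D_{BB}(\mu)<\infty$. Then
\[
\sqrt{\rho(X)}\le\sqrt{m_0}+\sqrt{D_{FR}(\mu)/2}\qquad\text{and}\qquad D_{FR}(\mu)\ge F_* .
\]
Moreover, $D_{FR}(\mu)=F_*$ if and only if $\mu\in\mathcal A_\infty$.
\end{lemma}

\begin{proof}
Suppose that $D_{FR}(\mu)<\infty$, and let $m(t)$ be the function \eqref{eq:moment} for $f=1$. Then $(m')^2\le m\int g^2\dd\rho_t$, so as in Lemma~\ref{lem:bessel}
\[
2\int_0^1\big|(\sqrt m)'\big|^2\dd t\le D_{FR}(\mu).
\]
Both inequalities follow.

If $m_0=m_1$, the last assertion says that $D_{FR}(\mu)=0$ exactly when $\zeta=0$, which is clear. Otherwise $r>0$ on $(0,1)$. If $D_{FR}(\mu)=F_*$, then $m=r^2$, and expanding the square with $\int g\dd\rho_t=m'$ gives
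\[
\int_X(g-\bar g)^2\dd\rho=2D_{FR}(\mu)-2F_*=0 .
\]
Conversely, if $\zeta=\bar g\rho$, then $m'=\bar gm$. So $m/r^2$ is constant on the interval $\{r>0\}$, which contains an endpoint where $m=r^2$. Hence $D_{FR}(\mu)=\frac12\int_0^1\bar g^2r^2\dd t=F_*$.
\end{proof}

\subsection{Convergence of Geodesics}

\begin{theorem}[Limits of minimizers]\label{th:limit}
Let $\delta_n>0$ and let $\mu_n$ minimize $D_{\delta_n}$ on $\CE$. Then $(\mu_n)$ is bounded in total variation, and so has a weak* convergent subsequence. Every weak* cluster point solves the generalized Benamou--Brenier problem if $\delta_n\to\infty$, and the Fisher--Rao problem if $\delta_n\to0$.
\end{theorem}

\begin{proof}
Take any $\mu^\infty\in\mathcal A_\infty$ and $\mu^0\in\mathcal A_0$ of finite cost. By Lemma~\ref{lem:mass}, comparing $\mu_n$ with them yields
\begin{align}
D_{BB}(\mu_n)+\delta_n^2\big(D_{FR}(\mu_n)-F_*\big)&\le D_{BB}(\mu^\infty),\label{eq:large}\\
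\delta_n^{-2}D_{BB}(\mu_n)+D_{FR}(\mu_n)&\le D_{FR}(\mu^0),\label{eq:small}
\end{align}
and each of the four terms on the left is non-negative. Thus $D_{BB}(\mu_n)$ and $D_{FR}(\mu_n)$ are bounded. Lemma~\ref{lem:mass} then bounds the mass of the first component of $\mu_n$, and the Cauchy--Schwarz inequality bounds the other two components.

A cluster point $\mu$ belongs to $\CE$. By lower semicontinuity, $D_{BB}(\mu)\le D_{BB}(\mu^\infty)$ and $D_{FR}(\mu)\le D_{FR}(\mu^0)$. If $\delta_n\to\infty$, then \eqref{eq:large} gives $D_{FR}(\mu)\le F_*$, so $\mu\in\mathcal A_\infty$. If $\delta_n\to0$, then \eqref{eq:small} gives $D_{BB}(\mu)=0$, so $\mu\in\mathcal A_0$. As $\mu^\infty$ and $\mu^0$ were arbitrary, $\mu$ is optimal in either case.
\end{proof}

\section{Explicit Geodesics}

We first describe candidate paths between two Diracs. We then prove their optimality and uniqueness, directly for mixtures. Throughout,
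\[
\theta(x,y)=\min\Big\{\frac{|x-y|}{2\delta},\frac\pi2\Big\},\qquad e(\psi)=(\cos\psi,\sin\psi).
\]
Note that $\theta$ is a metric on $\Om$.

\subsection{Paths from One Dirac to Another}

To the pair $(h_0\delta_x,h_1\delta_y)$, with $h_0,h_1\ge0$ and $\theta=\theta(x,y)$, we attach the planar segment
\[
z(t)=(1-t)\sqrt{h_0}\,e(0)+t\sqrt{h_1}\,e(\theta)
\]
and the number
\[
c=2\delta^2|z(1)-z(0)|^2=2\delta^2\big(h_0+h_1-2\sqrt{h_0h_1}\cos\theta\big).
\]
If $h_0h_1=0$ or $|x-y|\ge\pi\delta$, then $c=2\delta^2(h_0+h_1)$, so the fading path \eqref{eq:fading} has action at most $c$.

If $h_0h_1>0$, then $z$ does not vanish, and we write $z(t)=\sqrt{h(t)}\,e(\psi(t))$ with $\psi(t)\in[0,\theta]$. When moreover $|x-y|\le\pi\delta$, let $\gamma(t)$ be the point of $[x,y]$ at distance $2\delta\psi(t)$ from $x$. The \emph{travelling Dirac} is
\[
\rho_t=h(t)\delta_{\gamma(t)},\qquad v=\gamma',\qquad g=h'/h .
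\]
It satisfies \eqref{eq:CE} by the chain rule, and its action is
\[
\frac12\int_0^1\Big(h|\gamma'|^2+\delta^2\frac{(h')^2}h\Big)\dd t
=2\delta^2\int_0^1\Big(h(\psi')^2+\big((\sqrt h)'\big)^2\Big)\dd t
=2\delta^2\int_0^1|z'|^2\dd t=c .
\]

\begin{remark}
This is the curve of \cite{CSPV}. Indeed $h(t)=At^2-2Bt+h_0$ with $A=c/(2\delta^2)$ and $B=h_0-\sqrt{h_0h_1}\cos\theta$. The momentum $h\gamma'$ is constant, of length $2\delta\det(z,z')=2\delta\sqrt{h_0h_1}\sin\theta$.
\end{remark}

\subsection{Geodesics between Atomic Measures}

\begin{theorem}[Diracs and their mixtures]\label{th:diracs}
Let $\rho_0=\sum_{i=1}^Nh_0^i\delta_{x_i}$ and $\rho_1=\sum_{i=1}^Nh_1^i\delta_{y_i}$, with non-negative masses. Assume that
\begin{equation}\label{eq:sep}
\operatorname{dist}\big(\{x_i,y_i\},\{x_j,y_j\}\big)\ge2\pi\delta\qquad\text{for }i\ne j .
\end{equation}
Let $\mu^i$ be the travelling Dirac of the $i$-th pair if $h_0^ih_1^i>0$ and $|x_i-y_i|<\pi\delta$, and its fading path otherwise. Call the pair \emph{critical} if $h_0^ih_1^i>0$ and $|x_i-y_i|=\pi\delta$.
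\begin{enumerate}
\item \emph{Optimality.} The sum $\sum_i\mu^i$ is a minimizer, and
\[
\WF_\delta^2(\rho_0,\rho_1)=2\delta^2\sum_{i=1}^N\Big(h_0^i+h_1^i-2\sqrt{h_0^ih_1^i}\,\cos\theta(x_i,y_i)\Big).
\]
\item \emph{Cut locus.} If the $i$-th pair is critical, there are infinitely many geodesics. One may split $(h_0^i,h_1^i)$ into finitely many non-negative couples, and replace $\mu^i$ by a sum of travelling Diracs or fading paths, one for each couple.
\item \emph{Uniqueness.} If no pair is critical, the geodesic is unique.
\end{enumerate}
\end{theorem}

\begin{remark}
For $N=1$, condition \eqref{eq:sep} is empty and we recover the three regimes of \cite[Section 4.2]{CSPV}. In \cite[Section 4.3]{CSPV} it is assumed that $|x_i-y_i|<\pi\delta$, and that for $i\ne j$ one of the four distances between the two pairs exceeds $6\pi\delta$. All four then exceed $4\pi\delta$, so \eqref{eq:sep} holds and no pair is critical.
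\end{remark}

\begin{proof}
Let $\theta_i$, $z_i$, $c_i$ be the objects attached to the $i$-th pair. Define
\[
f_i=\cos^2\theta(\cdot,x_i),\qquad k_i=\cos^2\theta(\cdot,y_i)\qquad(1\le i\le N).
\]
These functions vanish outside open balls of radius $\pi\delta$. By \eqref{eq:sep}, the sets $U_i=\{f_i+k_i>0\}$ are pairwise disjoint.

\paragraph{i. Optimality.}
The function $f_i$ equals $\frac12\big(1+\cos(|\cdot-x_i|/\delta)\big)$ on its ball. So it is $C^1$ on $\Om$, and
\[
\delta^2|\nabla f_i|^2=f_i(1-f_i).
\]
Set $f_0=1-\sum_{i\ge1}f_i$. At a given point, at most one $f_i$ with $i\ge1$ is non-zero, and the others vanish together with their gradients. There $E_i=(\delta\nabla f_i,f_i)$ and $E_0=(-\delta\nabla f_i,1-f_i)$, whence $E_0\cdot E_i=0$, $|E_i|^2=f_i$ and $|E_0|^2=f_0$. Thus $f_0,\dots,f_N$ is an orthogonal family. For this family,
\begin{align*}
\Root(\rho_0)&=\Big(0,\ \sqrt{h_0^1},\ \dots,\ \sqrt{h_0^N}\Big),\\
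\Root(\rho_1)&=\Big(\sqrt{\textstyle\sum_ih_1^i\sin^2\theta_i},\ \sqrt{h_1^1}\cos\theta_1,\ \dots,\ \sqrt{h_1^N}\cos\theta_N\Big).
\end{align*}
Lemma~\ref{lem:bessel} gives $\WF_\delta^2\ge2\delta^2|\Root(\rho_1)-\Root(\rho_0)|^2=\sum_ic_i$. By subadditivity, $\sum_i\mu^i$ has action at most $\sum_ic_i$. This proves the first assertion.

\paragraph{ii. The cut locus.}
For a critical pair, $c_i=2\delta^2(h_0^i+h_1^i)$ is additive in the masses. By subadditivity again, every path described in the second assertion has action at most $\sum_ic_i$. Among them are the infinitely many convex combinations of the travelling Dirac and the fading path.

\paragraph{iii. Three moments of a geodesic.}
Let $\rho$ be any geodesic. Equality holds in Lemma~\ref{lem:bessel} for the family above and, by symmetry, for the family built from the $k_i$. Hence, for almost every $t\in(0,1)$,
\begin{equation}\label{eq:three}
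\int f_i\dd\rho_t=\big(z_i\cdot e(0)\big)^2,\qquad
\int k_i\dd\rho_t=\big(z_i\cdot e(\theta_i)\big)^2,\qquad
\rho_t(\Om)=\sum_i|z_i|^2 ,
\end{equation}
where $z_i=z_i(t)$. The last identity comes from $\rho_t(\Om)=|\Root(\rho_t)|^2$, since $f_0+\dots+f_N=1$. We fix such a $t$ and show that \eqref{eq:three} determines $\rho_t$ when no pair is critical.

\paragraph{iv. Uniqueness.}
Fix $i$ and omit it from the notation. With the convention $0/0=0$, define $\alpha,\beta\in[0,1]$ by
\[
\alpha=\frac{(1-t)\sqrt{h_0}}{z\cdot e(0)},\qquad\beta=\frac{t\sqrt{h_1}}{z\cdot e(\theta)} ,
\]
and set
\[
F=\alpha f+\beta k,\qquad M=\alpha\,e(0)e(0)^{\mathsf T}+\beta\,e(\theta)e(\theta)^{\mathsf T}.
\]
The weights are chosen so that $Mz=z$. By \eqref{eq:three},
\begin{equation}\label{eq:F}
\int F\dd\rho_t=z\cdot Mz=|z|^2 .
\end{equation}
We claim that \emph{$F\le1$, and that $F=1$ only at atoms of the candidate $\mu^i$ at time $t$.}

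If $h_0h_1=0$, then $F$ is $f$, $k$ or $0$, and the claim is clear. Otherwise $\alpha,\beta>0$. The symmetric matrix $M$ has the eigenvector $e(\psi)$, $\psi=\psi(t)$, with eigenvalue $1$. Its trace is $\alpha+\beta$, so its other eigenvalue is $\alpha+\beta-1$. Given $w\in\Om$, the triangle inequality for $\theta$ provides $s\in[0,\theta]$ with $s\le\theta(w,x)$ and $\theta-s\le\theta(w,y)$. Then
\[
F(w)\le\alpha\cos^2s+\beta\cos^2(\theta-s)=e(s)\cdot Me(s)=1-(2-\alpha-\beta)\sin^2(s-\psi)\le1 .
\]
Suppose that $F(w)=1$. Since $\cos^2$ is strictly decreasing on $[0,\pi/2]$, we have $\theta(w,x)=s$ and $\theta(w,y)=\theta-s$. There are two cases.
\begin{itemize}
\item If $|x-y|<\pi\delta$, then $\cos\theta>0$, so $\alpha,\beta<1$ and $s=\psi$. Thus $|w-x|=2\delta\psi$ and $|w-y|=|x-y|-2\delta\psi$, that is, $w=\gamma(t)$.
\item If $|x-y|>\pi\delta$, then $\theta=\pi/2$. Having $0<s<\pi/2$ would give $|w-x|+|w-y|=\pi\delta<|x-y|$, which is impossible. So $w\in\{x,y\}$.
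\end{itemize}
The claim is proved.

Now restore the index. Each $F_i$ vanishes outside $U_i$, so $\sum_iF_i\le1$. On the other hand, \eqref{eq:three} and \eqref{eq:F} give $\int\sum_iF_i\dd\rho_t=\rho_t(\Om)$. Therefore $\rho_t$ is concentrated on the union of the sets $\{F_i=1\}$, and gives mass $|z_i|^2$ to the $i$-th one.

If the $i$-th candidate has at most one atom, this identifies $\rho_t$ with it on $U_i$. If it has the two atoms $x_i$ and $y_i$, the first two identities of \eqref{eq:three} give them the masses $(1-t)^2h_0^i$ and $t^2h_1^i$. Thus $\rho_t$ is the sum of the candidates for almost every $t$.
\end{proof}

\section*{Conclusion}

The three main theorems of \cite{CSPV} follow from two facts about the Hilbert space $L^2(\rho)$. The Riesz theorem turns the multiplier of the Hamilton--Jacobi constraint into a geodesic. Bessel's inequality bounds the action by the energy of a Euclidean curve, and its equality case determines the growth rate at large scale and the geodesics between separated pairs of Diracs. For general endpoints this bound need not be sharp, and the static formulations of \cite{LMS18,CPSV} remain the appropriate tool.

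\end{document}
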